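# A short proof of the Li–Ramos regularity theorem for FI^m-modules, in sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ramos state that an $\mathrm{FI}^m$-module of regularity $r$ has a resolution, up to torsion, by induced modules generated in degrees $r, r+c, r+2c,\dots$. We give a short proof that uses only basic homological algebra. It needs no shift theorem, noetherianity or Koszul complex. It works over any ring, without finite generation, and under a weaker vanishing hypothesis. For $m\ge2$ the printed hypothesis on generators is too weak, as a small example shows. We replace it by a necessary and sufficient one, and so prove the conclusion in every case in which it is true.

## 1. Statements

### Definitions

Let $k$ be a ring. We regard $\mathrm{FI}^m$ as the category of finite sets whose points have colours $1,\dots,m$, with colour-preserving injections. The *degree* of such a set is the vector in $\mathbb N^m$ counting its points of each colour.

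A *module* is a functor $V$ from $\mathrm{FI}^m$ to $k$-modules. We write $V_n$ for its value on a fixed set $[n]$ of degree $n$, and put $V_n=0$ for $n\in\mathbb Z^m\setminus\mathbb N^m$. Vectors are ordered coordinatewise, and **$n>r$ means $n\ge r$ and $n\neq r$**. We write $e_j$ for the standard basis vectors and $|a|=\sum_j a_j$.

For a $k[\operatorname{Aut}[r]]$-module $W$, the *induced module* generated in degree $r$ is
$$M(W)(S)=k[\operatorname{Hom}([r],S)]\otimes_{k[\operatorname{Aut}[r]]}W.$$
For $r\notin\mathbb N^m$ the only such module is $0$. The regular representation gives the projective module $M(r)$. There is a canonical map $M(V_r)\to V$, whose image is the submodule $\langle V_r\rangle$ generated by $V_r$.

An element of $V(S)$ is *torsion* ("$B$-torsion" in [LR]) if it dies in $V(S\sqcup A)$ for some $A$. These elements form a submodule $\Gamma V$. Torsion modules are closed under submodules, quotients and extensions. *Local cohomology* is $H^p=R^p\Gamma$, with $H^p=0$ for $p<0$.

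The *homology* functors $H_i$ are the left derived functors of
$$H_0(V)(S)=V(S)\Big/\sum_{x\in S}\operatorname{im}V(S\setminus x).$$
Li and Ramos define the following subsets of $\mathbb Z^m$:
$$\begin{aligned}
\operatorname{HD}_i(V)&=\{r: H_i(V)_n=0\text{ for all }n>r\},\\
\operatorname{CMreg}_+(V)&=\{r: H^{|a|}(V)_{n-a}=0\text{ for all }n>r,\ a\in\mathbb N^m\}.
\end{aligned}$$

Following Maclagan and Smith [MS], we call $V$ **$r$-regular** if
$$H^0(V)_n=0\ \text{ for } n>r,\qquad H^{|a|+1}(V)_{n-a}=0\ \text{ for } n\ge r,\ a\in\mathbb N^m.$$
If $r\in\operatorname{CMreg}_+(V)$, then $V$ is $r$-regular: for the second condition, use the pair $(n+e_1,a+e_1)$.

Throughout, $c$ is a vector of positive integers. An **$(r,c)$-complex** for $V$ is a complex
$$\cdots\to F_1\to F_0\to F_{-1}=V\to0$$
with torsion homology, in which each $F_i$ with $i\ge0$ is an induced module generated in degree $r+ic$.

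### The Li–Ramos theorem and a necessary correction

The main theorem of [LR] reads as follows.

> If $k$ is commutative noetherian, $V$ is finitely generated, and $r\in\operatorname{CMreg}_+(V)\cap\operatorname{HD}_0(V)$, then $V$ has an $(r,c)$-complex.

For $m=1$, the condition $r\in\operatorname{HD}_0(V)$ says that $V$ is generated in degrees $\le r$. This appears to be the intended meaning for all $m$, since $\operatorname{HD}_0$ is computed that way in the example in [LR, §4.1]. The literal definition, however, allows generators in degrees incomparable with $r$, and then the statement fails.

**Example.** Let $k$ be a field, $m=2$, $V=M(1,0)\oplus M(0,1)$ and $r=(0,1)$. All local cohomology of $V$ vanishes, by Lemma 1(b) below. The module $H_0(V)$ lives in degrees $(1,0)$ and $(0,1)$, and neither is $>r$. So $r\in\operatorname{CMreg}_+(V)\cap\operatorname{HD}_0(V)$.

But $M(1,0)_r=0$. Hence, if $F_0$ is generated in degree $r$, the cokernel of any map $F_0\to V$ surjects onto $M(1,0)$, which is not torsion. So $V$ has no $(r,c)$-complex.

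Our main result says that this obstruction at $F_0$ is the only one.

**Theorem A.** *Let $V$ be an $r$-regular module over any ring; for example, let $r\in\operatorname{CMreg}_+(V)$. Then $V$ has an $(r,c)$-complex if and only if $V/\langle V_r\rangle$ is torsion. In particular, it has one if $V$ is generated in degrees $\le r$.*

*The complex can be chosen so that, for every $i\ge0$, its homology at $F_{i-1}$ vanishes in all degrees $\ge r+ic$. If $k$ is noetherian and $V$ is finitely generated, the $F_i$ in this complex are finitely generated.*

Theorem A contains the Li–Ramos theorem with the hypothesis "generated in degrees $\le r$". It also contains every true instance of the literal statement.

The same lemmas give the homology bound of [LR, §4.3], which is part (1) below. Part (2) is a second repair of the printed statement. It keeps the literal hypothesis on $r$, and measures the generators of the $F_i$ by $\operatorname{HD}_0$ as well.

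**Theorem B.** *Let $V$ be any module over any ring.*

1. *Let $i\ge1$. If $s-a\in\operatorname{CMreg}_+(V)$ for all $a\in\mathbb N^m$ with $|a|=i$, then $s\in\operatorname{HD}_i(V)$.*
2. *If $r\in\operatorname{CMreg}_+(V)\cap\operatorname{HD}_0(V)$, then $V$ has an exact resolution by direct sums $F_i$ of induced modules, with $r+ic\in\operatorname{HD}_0(F_i)$.*

### Earlier work and what is new

The model for the theorem is the result of Maclagan and Smith for Cox rings [MS, Theorem 7.8]. For $m=1$, Li and Ramos [LR1] bounded homology by local cohomology, and Nagpal, Sam and Snowden [NSS] proved that the bound is attained. Both papers rely on Nagpal's shift theorem [N]. Gan and Ta [GT] bound a different, total-degree regularity of $\mathrm{FI}^m$-modules in terms of a presentation.

For general $m$, the only earlier argument I know is that of [LR]. It uses:

- local noetherianity of $\mathrm{FI}^m$-modules;
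- the Li–Yu theorem that large shifts are semi-induced, and the resulting finite complex of semi-induced modules [LY];
- the classifications of modules acyclic for homology and for local cohomology;
- the vanishing of $H^p(V)$ for large $p$;
- a Koszul complex computing homology.

The proof below uses none of these, and the proof of Theorem A does not involve the homology functors at all. Instead we adapt Mumford's proof that regular sheaves are globally generated [M, Lecture 14], with a derivative in place of a hyperplane section.

The simplification comes from the choice of induction hypothesis. We do not try to bound the generators of a syzygy module. We carry along only Maclagan–Smith regularity and a bound on the *stable degree*, and both pass easily to the next syzygy.

The tools have precedents:

- Iterated derivatives were used by Church and Ellenberg [CE], and the partial derivatives $\Delta_j$ by Li and Yu [LY].
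- For $m=1$, stable degree is due to Djament and Vespa [DV]; see also [CMNR, Definition 2.8].
- Lemma 1 is essentially in [LR], where the argument for (b) is credited to Nagpal.
- For $m=1$, sequence $(*)$ below is due to Bahran [B1, Proposition 2.6], who iterates it in [B2, §2.2].

We prove all of these facts in the form we need.

## 2. Proof of Theorem A

Let $*_j$ be a point of colour $j$. The *shift* $(\Sigma_jV)(S)=V(S\sqcup *_j)$ is exact and commutes with $\Gamma$. The natural map $\iota_j:V\to\Sigma_jV$ has torsion kernel. Its cokernel is the *derivative* $\Delta_jV$. The functor $\Delta_j$ is right exact and preserves torsion modules.

For $b\in\mathbb N^m$, put $\Delta^b=\Delta_1^{b_1}\cdots\Delta_m^{b_m}$. Unwinding the cokernels gives
$$(\Delta^bV)(S)=V(S\sqcup [b])\Big/\sum_{x\in [b]}\operatorname{im}V\big(S\sqcup([b]\setminus x)\big).\tag{D}$$
In particular, the order of the factors does not matter.

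Call a module *bounded* if, for some $s$, it vanishes in all degrees $\ge s$. Bounded modules are torsion.

**Lemma 1.**

*(a) $H^p(\Sigma_jV)\cong\Sigma_jH^p(V)$, and this identifies $H^p(\iota_j)$ with $\iota_j$.*

*(b) If $F$ is a direct sum of induced modules, then $H^p(F)=0$ for all $p$.*

*(c) If $T$ is bounded, then $H^p(T)=0$ for $p\ge1$.*

*Proof.* (a) The functor $\Sigma_j$ has the exact left adjoint $(LU)(S)=\bigoplus_xU(S\setminus x)$, where $x$ runs over the points of $S$ of colour $j$. So $\Sigma_j$ preserves injectives. If $I^\bullet$ is an injective resolution of $V$, then $\iota_j:I^\bullet\to\Sigma_jI^\bullet$ is a map of injective resolutions lifting $\iota_j:V\to\Sigma_jV$. Apply $\Gamma$ and take cohomology.

(b) An injection $[r]\to S\sqcup *_j$ either misses $*_j$ or hits it. This splits $\Sigma_jM(W)$ into two submodules, and $\iota_j$ is an isomorphism onto the first. So $\iota_j$ is split injective on $F$, and by (a) it is injective on $H^p(F)$. As this holds for all $j$, the module $H^p(F)$ has no nonzero torsion. But it is torsion, being a subquotient of some $\Gamma I^p$. Hence it is zero.

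(c) Suppose $T$ vanishes in degrees $\ge s$, and let $E$ be its injective hull. The part of $E$ in degrees $\ge s$ is a submodule meeting $T$ trivially, so it is zero. Repeat with $E/T$, and so on. This gives an injective resolution of $T$ by torsion modules, which $\Gamma$ leaves unchanged. ∎

**Lemma 2.** *If $f:U\to V$ has torsion kernel, so does $\Delta^bf$. The same holds for cokernels.*

*Proof.* It suffices to treat $\Delta_j$. The claim on cokernels follows from right exactness.

For kernels, factor $f$ through its image $U'$. The kernel of $\Delta_jU\to\Delta_jU'$ is a quotient of $\Delta_j(\ker f)$. By the snake lemma, the kernel of $\Delta_jU'\to\Delta_jV$ is a quotient of the kernel of $\iota_j$ on $V/U'$. Both are torsion, so the composite has torsion kernel. ∎

Say that $V$ has **stable degree $\le r$** if $\Delta_j^dV$ is torsion for all $j$ and all $d\in\mathbb N$ with $d>r_j$. By Lemma 2, this property passes to submodules. It also passes from $U$ to $V$ along any map $U\to V$ with torsion cokernel.

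An induced module generated in degree $r$ has stable degree $\le r$. Indeed, if $d>r_j$, every injection $[r]\to S\sqcup[de_j]$ misses a point of $[de_j]$, so $\Delta_j^dM(W)=0$ by (D).

**Lemma 3.** *Suppose that each $H^p(V)$ is bounded, and let $0\le b\le n$. If $H^{|a|}(V)_{n-a}=0$ for all $0\le a\le b$, then $\Gamma(\Delta^bV)_{n-b}=0$.*

*Proof.* Induct on $|b|$. For $b=0$ the conclusion is the hypothesis. Otherwise choose $j$ with $b_j>0$.

The kernel $T$ of $\iota_j$ lies in $\Gamma V$, so it is bounded. By Lemma 1(c), $H^{p+1}(V/T)\cong H^{p+1}(V)$ for $p\ge0$. So the sequence $0\to V/T\to\Sigma_jV\to\Delta_jV\to0$ and Lemma 1(a) give exact sequences
$$\Sigma_jH^p(V)\longrightarrow H^p(\Delta_jV)\longrightarrow H^{p+1}(V).\tag{$*$}$$
Thus each $H^p(\Delta_jV)$ is bounded. For $0\le a\le b-e_j$, take $p=|a|$ and evaluate in degree $n-e_j-a$:
$$H^{|a|}(V)_{n-a}\longrightarrow H^{|a|}(\Delta_jV)_{(n-e_j)-a}\longrightarrow H^{|a+e_j|}(V)_{n-(a+e_j)}.$$
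The outer terms vanish. So the induction hypothesis applies to $(\Delta_jV,\ n-e_j,\ b-e_j)$, and it gives the claim. ∎

**Proposition 4.** *Let $V$ be $r$-regular of stable degree $\le r$. Then $M(V_r)\to V$ is surjective in all degrees $\ge r$. Its kernel $K$ is $(r+c)$-regular of stable degree $\le r+c$.*

*Proof. Surjectivity.* This is clear in degree $r$. Let $n\in\mathbb N^m$ with $n>r$. Choose $j$ with $n-e_j\ge r$, and put $d=n_j$.

Regularity implies that each $H^p(V)$ is bounded, and that
$$H^p(V)_{n-pe_j}=0\qquad\text{for all }p\ge0.$$
For $p=0$ this holds because $n>r$. For $p\ge1$, write $n-pe_j=(n-e_j)-(p-1)e_j$.

Lemma 3 with $b=de_j$ now gives $\Gamma(\Delta_j^dV)_{n-de_j}=0$. But $\Delta_j^dV$ is torsion, because $d>r_j$. Hence $(\Delta_j^dV)_{n-de_j}=0$. By (D), this says that $V_n$ is spanned by images of $V_{n-e_j}$. Surjectivity follows by induction on $|n-r|$.

*The kernel.* As a submodule of $M(V_r)$, the module $K$ has stable degree $\le r$, hence $\le r+c$. Lemma 1(b) gives $H^0(K)=0$ and $H^{p+1}(K)\cong H^p(\langle V_r\rangle)$. Putting $Q=V/\langle V_r\rangle$, we obtain exact sequences
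$$H^{p-1}(Q)\longrightarrow H^{p+1}(K)\longrightarrow H^p(V)\qquad(p\ge0).$$
Let $n\ge r+c$, so that $n-e_j\ge r$ for every $j$. Let $a\in\mathbb N^m$ and $p=|a|$. We check that both outer terms vanish in degree $n-a$.

- We have just shown that $Q$ vanishes in degrees $\ge r$. By Lemma 1(c), the left term is zero unless $p=1$. If $p=1$, then $n-a\ge r$, so $Q_{n-a}=0$.
- The right term vanishes by regularity of $V$. For $p=0$, use $n>r$. For $p\ge1$, choose $j$ with $a_j>0$ and write $n-a=(n-e_j)-(a-e_j)$.

So $H^{|a|+1}(K)_{n-a}=0$, as required. ∎

**Proof of Theorem A.** The condition is necessary, because the image of $F_0$ lies in $\langle V_r\rangle$. It holds when $V$ is generated in degrees $\le r$, because each generator then dies in $(V/\langle V_r\rangle)_r=0$.

Now suppose that $V/\langle V_r\rangle$ is torsion. Then $M(V_r)\to V$ has torsion cokernel, so $V$ has stable degree $\le r$. Define
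$$K_0=V,\qquad F_i=M\big((K_i)_{r+ic}\big),\qquad K_{i+1}=\ker(F_i\to K_i).$$
By Proposition 4 and induction, $K_i$ is $(r+ic)$-regular of stable degree $\le r+ic$.

The maps $F_i\to K_i\subseteq F_{i-1}$ form a complex whose homology at $F_{i-1}$ is $\operatorname{coker}(F_i\to K_i)$. By Proposition 4 this vanishes in degrees $\ge r+ic$, so it is torsion.

Finally, let $k$ be noetherian and $V$ finitely generated. By induction, every $(K_i)_n$ and $(F_i)_n$ is a finitely generated $k$-module. Hence each $F_i$ is finitely generated. ∎

**Remark.** The vanishing hypothesis of Theorem A is strictly weaker than that of [LR]. Let $k$ be a field, and let $V\subset M(0,0)$ be the part in degrees $\ge(0,1)$. By Lemma 1, its only local cohomology is $H^1(V)=M(0,0)/V$, which is $k$ in the degrees $(x,0)$ and zero elsewhere. So $V$ is $(0,1)$-regular and generated in degree $(0,1)$, and Theorem A applies. But $(0,1)\notin\operatorname{CMreg}_+(V)$, since $H^1(V)_{(1,1)-e_2}\neq0$.

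## 3. Proof of Theorem B

(1) Choose an exact sequence
$$0\to K\to P_{i-1}\to\cdots\to P_0\to V\to0$$
in which each $P_l$ is a direct sum of projectives $M(n)$. Lemma 1(b) gives $H^p(K)\cong H^{p-i}(V)$ for all $p$.

We claim that $s\in\operatorname{CMreg}_+(K)$. Let $n>s$ and $a\in\mathbb N^m$. If $|a|<i$, then $H^{|a|}(K)=0$. Otherwise write $a=a'+a''$ in $\mathbb N^m$ with $|a'|=i$. Since $s-a'\in\operatorname{CMreg}_+(V)$ and $n-a'>s-a'$,
$$H^{|a|}(K)_{n-a}\cong H^{|a''|}(V)_{(n-a')-a''}=0.$$
This proves the claim. In particular, each $H^p(K)$ is bounded.

For $n\in\mathbb N^m$ with $n>s$, Lemma 3 with $b=n$ gives $\Gamma(\Delta^nK)_0=0$. By Lemma 2, the map $(\Delta^nK)_0\to(\Delta^nP_{i-1})_0$ is therefore injective. By (D), this is the map $H_0(K)_n\to H_0(P_{i-1})_n$, whose kernel is $H_i(V)_n$. So $H_i(V)_n=0$.

(2) Put $F_0=\bigoplus_{n\not>r}M(V_n)$, so that $r\in\operatorname{HD}_0(F_0)$. Since $H_0(V)_n=0$ for $n>r$, induction on $|n|$ shows that $F_0\to V$ is surjective. Let $K$ be its kernel.

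The sets $\operatorname{CMreg}_+$ and $\operatorname{HD}_0$ are upward closed. In particular, $r+c-e_j\in\operatorname{CMreg}_+(V)$ for every $j$. The proof of the claim in (1), with $i=1$ and $F_0$ in place of $P_0$, gives $r+c\in\operatorname{CMreg}_+(K)$. Part (1) itself gives $r+c\in\operatorname{HD}_1(V)$. The exact sequence
$$H_1(V)\to H_0(K)\to H_0(F_0)$$
then gives $r+c\in\operatorname{HD}_0(K)$. Repeat with $(K,r+c)$ in place of $(V,r)$. ∎

## References

[B1] C. Bahran, *Polynomial conditions and homology of FI-modules*, Pacific J. Math. 324 (2023), 207–226; arXiv:2209.10496.

[B2] C. Bahran, *Regularity of an FI-module via the derivative functor*, arXiv:2406.08260.

[CE] T. Church and J. S. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017), 2373–2418.

[CMNR] T. Church, J. Miller, R. Nagpal and J. Reinhold, *Linear and quadratic ranges in representation stability*, Adv. Math. 333 (2018); arXiv:1706.03845.

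[DV] A. Djament and C. Vespa, *Foncteurs faiblement polynomiaux*, Int. Math. Res. Not. (2019).

[GT] W. L. Gan and K. Ta, *Bounding regularity of $\mathrm{FI}^m$-modules*, J. Algebra 685 (2026), 86–111.

[LR] L. Li and E. Ramos, *Local cohomology and the multi-graded regularity of $\mathrm{FI}^m$-modules*, arXiv:1711.07964; J. Commut. Algebra 13 (2021). All statements are quoted from the arXiv version, which I have not compared with the journal text.

[LR1] L. Li and E. Ramos, *Depth and the local cohomology of $\mathrm{FI}_G$-modules*, Adv. Math. 329 (2018); arXiv:1602.04405.

[LY] L. Li and N. Yu, *$\mathrm{FI}^m$-modules over Noetherian rings*, J. Pure Appl. Algebra 223 (2019), 3436–3460.

[M] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Ann. of Math. Studies 59, Princeton, 1966.

[MS] D. Maclagan and G. G. Smith, *Multigraded Castelnuovo–Mumford regularity*, J. Reine Angew. Math. 571 (2004), 179–212.

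[N] R. Nagpal, *FI-modules and the cohomology of modular $S_n$-representations*, arXiv:1505.04294.

[NSS] R. Nagpal, S. V Sam and A. Snowden, *Regularity of FI-modules and local cohomology*, Proc. Amer. Math. Soc. 146 (2018), 4117–4126.
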